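\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}

\title{Neighborhood complexity of planar graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Joret and Rambaud (2024) proved that the balls of radius $r$ in a planar graph leave $\bigO(r^4|A|)$ different traces on a nonempty vertex set $A$, and that the same bound holds for distance profiles. Their argument rests on a tripod decomposition, built with Sperner's Lemma, and on a theorem of Li and Parter.

We give a short proof from first principles that uses neither. It bounds the number of profiles by $\bigO(r^3|A|)$, which is optimal, and it extends to graphs of Euler genus $g$ with the bound $\bigO(r^3(|A|+g))$.
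\end{abstract}

\section{Introduction}

Reidl, S\'anchez Villaamil, and Stavropoulos~\cite{RSS} showed that sparsity of graphs can be recognized by counting traces of balls. Write $N^r[v]$ for the set of vertices within distance $r$ of $v$. The \emph{neighborhood complexity} of a graph class is the least function $f$ such that
\[
|\{N^r[v]\cap A \mid v\in V(G)\}|\leq f(r)|A|
\]
for all graphs $G$ in the class, all nonempty $A\subseteq V(G)$, and all $r$. Their theorem says that, among subgraph-closed classes, such a function exists precisely for those of bounded expansion. One can also record the distance from $v$ to each vertex of $N^r[v]\cap A$. This record is the \emph{profile} of $v$, and counting profiles instead of traces defines \emph{profile complexity}.

Soko\l{}owski~\cite{Sok} conjectured that $f$ is polynomial for planar graphs. This was confirmed by Joret and Rambaud~\cite{JR}, whose main theorem bounds both complexities of planar graphs by $\bigO(r^4)$.

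\subsection*{Our contributions}

We give a short and self-contained proof of that theorem, in the following stronger form. Here $\Pi_{r,G}[V(G)\to A]$ is the set of profiles of the vertices within distance $r$ of $A$.

\begin{theorem}\label{thm:planar}
If $G$ is planar, $A\subseteq V(G)$ is nonempty, and $r\geq 0$ is an integer, then
\[
|\Pi_{r,G}[V(G)\to A]|\leq 56(r+1)^3|A|.
\]
Hence planar graphs have profile complexity and neighborhood complexity $\bigO(r^3)$.
\end{theorem}

The proof has three steps. Cutting along a tree replaces $A$ with a facial cycle $C$ of length $\bigO(r|A|)$. Next, for the vertices in one layer of a breadth-first search, we give weight $0$ to all edges far from that layer. This preserves their profiles and brings the diameter down to $\bigO(r)$. Finally, we sort their distance vectors lexicographically, and see that each edge of $C$ of weight $1$ accounts for only $\bigO(r)$ of them.

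For profiles the exponent $3$ is optimal, by a lower bound from~\cite{JR}. The same proof works on surfaces, where~\cite{JR} gives $\bigO_g(r^4(r+|A|))$.

\begin{theorem}\label{thm:surfaces}
If $G$ has Euler genus $g$, $A\subseteq V(G)$ is nonempty, and $r\geq 0$ is an integer, then
\[
|\Pi_{r,G}[V(G)\to A]|\leq 56(r+1)^3(|A|+g).
\]
\end{theorem}

\subsection*{Related works}

The cut along a tree is due to Soko\l{}owski~\cite{Sok}, and it is also the first step towards the $\bigO(r^4)$ bound in~\cite{JR}. Joret and Rambaud then triangulate the graph and use Sperner's Lemma repeatedly to divide it into regions with boundaries of length $\bigO(r)$. After repairing the distances in each region, they apply the theorem of Li and Parter~\cite{LP} that a face of length $k$ carries $\bigO(k^3)$ distance vectors up to additive constants. That theorem in turn depends on the Sauer--Shelah Lemma.

Fredslund-Hansen, Mozes, and Weimann~\cite{FMW} recently improved $\bigO(k^3)$ to $\bigO(k^2)$ by counting the branching nodes of a prefix tree. They attribute the argument to the model GPT 5.6-Sol, and point out that the bound also follows from work of Leclerc and Zelevinsky~\cite{LZ}. Our Lemma~\ref{lem:count} is their argument, applied to distances instead of their increments, and with edges of weight $0$ allowed. The gain in the exponent comes from their idea: inserting their bound in the proof from~\cite{JR} would also give $\bigO(r^3)$, though we have not seen this recorded.

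What we add is that the decomposition is then unnecessary. When the diameter is small, the count is \emph{linear} in the length of the face, so the face need not be shortened, and weights make the diameter small without altering the drawing (Lemma~\ref{lem:face}). Working in a window of consecutive layers is the technique of Baker~\cite{Baker}. A reduction to small radius, by sparse covers, also occurs in the proof of the weaker $\bigO(r^6)$ bound in~\cite{JR}.

For bounded treewidth and for excluded minors, the bounds of~\cite{JR} were improved by Beaudou, Bok, Foucaud, Quiroz, and Raymond~\cite{BBFQR}.

\subsection*{Paper organization}

Sections~\ref{sec:prelim} and~\ref{sec:planar} contain the whole proof of Theorem~\ref{thm:planar}. Section~\ref{sec:surfaces} treats surfaces, Section~\ref{sec:lower} discusses tightness and metric dimension, and Section~\ref{sec:conclusion} states what remains open.

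\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and our notation follows~\cite{JR}. The profile $\pi_{r,G}[v\to A]$ is the function on $A$ whose value at $a$ is $\dist_G(v,a)$ when this is at most $r$, and $+\infty$ otherwise. It is \emph{trivial} if all its values are $+\infty$. We write $\Pi_{r,G}[U\to A]$ for the set of nontrivial profiles of vertices in $U$. As the profile of $v$ determines $N^r[v]\cap A$, there are at most $|\Pi_{r,G}[V(G)\to A]|+1$ traces.

When the edges carry nonnegative weights, $\delta(u,v)$ is the least total weight of a $(u,v)$-path. The symbol $\dist$ always means unweighted distance. We need one standard consequence of planarity, versions of which are used in~\cite{LP,JR}.

\begin{lemma}\label{lem:alternate}
Let $H$ be a connected plane graph with nonnegative edge weights, let $C$ be a cycle bounding a face, and let $u,v\in V(H)$. Color a vertex $p$ red if $\delta(u,p)<\delta(v,p)$, and blue otherwise. Then no four distinct vertices are colored blue, red, blue, red in their order around $C$.
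\end{lemma}

\begin{proof}
If $q$ lies on a $(u,p)$-path of least weight, the triangle inequality gives
\[
\delta(u,q)-\delta(v,q)=\delta(u,p)-\delta(q,p)-\delta(v,q)\leq \delta(u,p)-\delta(v,p).
\]
Thus every red vertex is joined to $u$ by a red path. Exchanging $u$ and $v$ in the inequality, every blue vertex is joined to $v$ by a blue path. Given four alternating vertices, join the two red ones by a red path, and close it up by an arc through the face. By the Jordan Curve Theorem, the resulting curve separates the two blue ones. But they are joined by a blue path, which avoids the curve.
\end{proof}

\section{Planar graphs}\label{sec:planar}

\subsection{Profiles on a face}

In this subsection, $H$ is a connected plane graph with a face bounded by the cycle $C=c_0c_1\dots c_{m-1}$. Given edge weights, the \emph{vector} of a vertex $u$ is the sequence $f$ with $f(i)=\delta(u,c_i)$ for $0\leq i<m$. The first lemma is adapted from~\cite{FMW}.

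\begin{lemma}\label{lem:count}
Let the edges of $H$ have weights in $\{0,1\}$, and let $\ell$ be the total weight of $C$. Let $U\subseteq V(H)$, and let $D\geq 0$ be an integer. Suppose that the vectors of the vertices in $U$ agree at index $0$ and have all entries at most $D$. Then there are at most $2D\ell+1$ different vectors among them.
\end{lemma}

\begin{proof}
List the different vectors in increasing lexicographic order as $f_1,\dots,f_n$. For $1\leq k<n$, let $i\geq 1$ be the first index where $f_k$ and $f_{k+1}$ differ, and give $k$ the \emph{label}
\[
\bigl(i,\ f_k(i-1),\ f_k(i)\bigr).
\]
We have $f_k(i)<f_{k+1}(i)\leq D$, and these two entries differ from $f_k(i-1)=f_{k+1}(i-1)$ by at most the weight of $c_{i-1}c_i$. So this edge has weight $1$, we have $f_k(i)\in\{0,\dots,D-1\}$, and $f_k(i-1)\in\{f_k(i),f_k(i)+1\}$. This leaves at most $2D\ell$ possible labels, and it suffices to show that none is used twice.

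Suppose that $k\neq k'$ have the same label, with first entry $i$. If $f_k$ and $f_{k'}$ agreed on $0,\dots,i$, then so would all vectors between them in the list, including the successor of the earlier one, contrary to the choice of $i$. Hence, by symmetry, we may assume $f_k(j)<f_{k'}(j)$ for some $j\leq i$. The two vectors agree at $0$, $i-1$, and $i$, so $0<j<i-1$.

Choose vertices $u$ and $v$ with vectors $f_k$ and $f_{k'+1}$. The latter agrees with $f_{k'}$ before index $i$ and exceeds it at $i$. Therefore $u$ is strictly closer than $v$ to $c_j$ and to $c_i$, while they tie at $c_0$ and at $c_{i-1}$. The vertices $c_0,c_j,c_{i-1},c_i$ contradict Lemma~\ref{lem:alternate}.
\end{proof}

We now choose weights that make the hypotheses of Lemma~\ref{lem:count} hold with $D=\bigO(r)$.

\begin{lemma}\label{lem:face}
For every integer $r\geq0$, we have $|\Pi_{r,H}[V(H)\to V(C)]|\leq 14(r+1)^2m$.
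\end{lemma}

\begin{proof}
Let $L_s=\{p\in V(H)\mid \dist_H(c_0,p)=s\}$. Fix $t\geq 0$. Give weight $1$ to the edges with an endpoint in $L_{t-r}\cup\dots\cup L_{t+r}$, and weight $0$ to all others. Let $\ell_t$ be the total weight of $C$.

On a path starting at $u\in L_t$, any edge among the first $r+1$ has weight $1$. Thus
\[
\min\{\delta(u,p),r+1\}=\min\{\dist_H(u,p),r+1\}\qquad\text{for all }p\in V(H),
\]
and the vector of $u$ determines $\pi_{r,H}[u\to V(C)]$.

All edges between $L_s$ and $L_{s+1}$ have the same weight $w_s$, which is $1$ exactly when $t-r-1\leq s\leq t+r$. A path from $c_0$ to $p\in L_h$ uses such an edge for each $0\leq s<h$, and a path with $h$ edges uses nothing else. Hence $\delta(c_0,p)=w_0+\dots+w_{h-1}$. This is at most $2r+2$ for every $p$, and on $L_t$ it is a constant, at most $r+1$. By the triangle inequality through $c_0$, Lemma~\ref{lem:count} applies to $U=L_t$ with $D=3(r+1)$.

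If $\ell_t\geq1$, we get at most $6(r+1)\ell_t+1\leq 7(r+1)\ell_t$ vectors. If $\ell_t=0$, then no vertex of $C$ is within distance $r$ of $L_t$, and only the trivial profile occurs. In both cases,
\[
|\Pi_{r,H}[L_t\to V(C)]|\leq 7(r+1)\ell_t.
\]
Each edge has weight $1$ for at most $2r+2$ values of $t$, so $\sum_t\ell_t\leq 2(r+1)m$. Summing over $t$ proves the lemma.
\end{proof}

\subsection{Profiles on an arbitrary set}

It remains to carry out Soko\l{}owski's cut~\cite{Sok}.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
A vertex farther than $r$ from $A$ lies on no path of length at most $r$ ending in $A$, so we may delete all such vertices. The bound adds up over components, so we may assume that $G$ is connected. We may also assume $|A|\geq3$, as otherwise there are at most $(r+2)^2$ profiles.

Let each vertex outside $A$ choose as its parent a neighbor closer to $A$. This gives a spanning forest $F$ of height at most $r$ whose roots are the vertices of $A$. Extend $F$ to a spanning tree by a set $X$ of $|A|-1$ edges, and repeatedly delete vertices of degree $1$ that are not in $A$. Call the remaining tree $T$. Descending in $F\cap T$ from any of its edges for as long as possible, we must stop at an endpoint of an edge of $X$. So $E(T)$ is covered by $X$ and the paths in $F$ from these endpoints to their roots, and
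\begin{equation}\label{eq:size}
A\subseteq V(T),\qquad |E(T)|\leq(2r+1)|X|.
\end{equation}

Fix a plane drawing of $G$. The boundary walk $x_0x_1\dots x_{m-1}x_0$ of the only face of $T$ has length $m=2|E(T)|\geq4$, and passes once through each corner of $T$. Thicken $T$ to a thin disk, and draw along its boundary a new cycle $C=c_0\dots c_{m-1}$, with $c_i$ in the corner visited at step $i$. Whenever an edge outside $T$ arrives at $T$ through that corner, make it end at $c_i$ instead of $x_i$. Then erase $T$. We obtain a connected plane graph $H$ in which $C$ bounds a face.

Let $\varphi\colon V(H)\to V(G)$ send each $c_i$ to $x_i$ and fix all other vertices. It is surjective and sends edges to edges. For all $v\in V(H)$ and $a\in A$,
\begin{equation}\label{eq:dist}
\dist_G(\varphi(v),a)=\min_{0\leq i<m}\bigl(\dist_H(v,c_i)+\dist_G(x_i,a)\bigr).
\end{equation}
Indeed, ``$\leq$'' holds because $\varphi$ sends walks to walks of the same length. If $v=c_i$, the index $i$ gives equality. Otherwise, follow a shortest $(v,a)$-path in $G$ until it first meets $T$. This initial segment is a path in $H$ from $v$ to some $c_i$, and that index gives equality.

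A term of~\eqref{eq:dist} with $\dist_H(v,c_i)>r$ exceeds $r$. Hence $\pi_{r,H}[v\to V(C)]$ determines $\pi_{r,G}[\varphi(v)\to A]$, and if the former is trivial, so is the latter. By Lemma~\ref{lem:face} and~\eqref{eq:size},
\begin{equation}\label{eq:final}
|\Pi_{r,G}[V(G)\to A]|\leq 14(r+1)^2\cdot 2(2r+1)|X|\leq 56(r+1)^3|X|.
\end{equation}
Since $|X|<|A|$, the theorem follows.
\end{proof}

\section{Graphs on surfaces}\label{sec:surfaces}

On a surface, only the set $X$ changes. We use the following standard facts. Euler genus is additive over components and does not increase in subgraphs, and a connected graph of Euler genus $g$ has a cellular embedding in a surface of Euler genus $g$; see~\cite{MT}. In such an embedding, every spanning tree can be extended by $g$ edges to a subgraph whose complement in the surface is an open disk. This is the tree--cotree decomposition~\cite{Epp}.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
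As before, we may assume that all vertices are within distance $r$ of $A$ and that $G$ is connected. By Theorem~\ref{thm:planar} we may assume $g>0$. Embed $G$ cellularly in a surface of Euler genus $g$. Choose $F$ and $X$ as above, and add $g$ edges to $X$ so that the complement of $F+X$ is an open disk. Deleting a vertex of degree $1$ preserves this property. So the same pruning gives a subgraph $T$ that satisfies~\eqref{eq:size} and has a single face, which is a disk.

Cutting along $T$ as above leaves a graph $H$ drawn in a closed disk, whose boundary is a cycle $C$ of length $2|E(T)|$. Thus $H$ is a connected plane graph with a face bounded by $C$. The proofs of~\eqref{eq:dist} and~\eqref{eq:final} apply unchanged, now with $|X|=|A|-1+g$.
\end{proof}

\section{Lower bound and metric dimension}\label{sec:lower}

For completeness, here is a variant of the $\Omega(r^3)$ construction of Joret and Rambaud~\cite{JR}. Let $q=\lfloor r/3\rfloor\geq1$. Take the grid on $\{0,\dots,q\}^2$, attach a pendant path of length $q$ to each vertex, and let $A=\{(0,0),(q,0),(0,q)\}$. The vertex at height $h$ above $(x,y)$ has distances
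\[
h+x+y,\qquad h+(q-x)+y,\qquad h+x+(q-y)
\]
to the vertices of $A$. These are at most $r$ and determine $(x,y,h)$, so there are $(q+1)^3$ profiles. Disjoint copies give examples with larger $A$.

\begin{corollary}
For each fixed $g\geq0$, the graphs of Euler genus at most $g$ have profile complexity $\Theta(r^3)$.
\end{corollary}

The \emph{metric dimension} of a connected graph is the least size of a nonempty set $A$ such that each vertex is determined by its distances to the vertices of $A$. As observed in~\cite{JR}, taking $r$ to be the diameter turns a bound on profiles into a bound on the number of vertices. Theorem~\ref{thm:surfaces} therefore gives the following.

\begin{corollary}
A connected graph of Euler genus $g$, diameter $d$, and metric dimension $k$ has at most $56(d+1)^3(k+g)$ vertices.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

Joret and Rambaud~\cite{JR} asked for the order of growth of both complexities of planar graphs. For profiles it is $r^3$. Our proof counts traces only through profiles, and leaves the other half of their question open.

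\begin{problem}
Where does the neighborhood complexity of planar graphs lie between the lower bound $\Omega(r^2)$ of~\cite{JR} and the upper bound $\bigO(r^3)$ of Theorem~\ref{thm:planar}?
\end{problem}

\end{document}
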